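\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aL}{\mathcal{L}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aP}{\mathcal{P}}
\newcommand{\aT}{\mathcal{T}}
\newcommand{\omegaa}{\omega^{(2)}}
\newcommand{\yt}{\widetilde{y}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\hol}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof of global existence and of the cocycle property for rough evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
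\maketitle

\begin{abstract}
We give a short proof of the theorem of Hesse and Neam\c tu that parabolic rough evolution equations have unique global solutions and generate random dynamical systems. One contraction, built on the classical Sewing Lemma, yields the solution on the whole time interval for an arbitrary initial condition.
\end{abstract}

\section{Introduction}
The subject of this paper is the rough stochastic partial differential equation (SPDE)
\begin{align}\label{eq1}
\begin{cases}
dy_t=(Ay_t+F(y_t))\,dt+G(y_t)\,d\omega_t,\qquad t\in[0,T],\\
y_0=\xi.
\end{cases}
\end{align}
The operator $A$ generates an analytic $C_0$-semigroup $S$ on a separable Banach space $W$, and $\xi$ is any element of $W$. The drift $F$ is Lipschitz continuous. The coefficient $G\colon W\to\aL(V,D_\beta)$, where $D_\beta$ is the domain of $(-A)^\beta$, is bounded together with three derivatives. The noise is an $\alpha$-H\"older rough path over a Hilbert space $V$ with $\alpha>1/3$, the main example being a fractional Brownian motion with Hurst index $H\in(1/3,1/2]$. Solutions are understood in the mild sense, with a pathwise interpretation of
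\begin{align}\label{integral}
\int_0^t S(t-r)G(y_r)\,d\omega_r .
\end{align}
For $\alpha+2\beta>1$, Hesse and Neam\c tu \cite[Theorem~5.10, Corollary~5.11, Theorem~6.5]{HN} proved that \eqref{eq1} has a unique solution on every interval $[0,T]$ and generates a random dynamical system on $W$. We reprove both statements in Theorems~\ref{thm:global} and~\ref{thm:rds}. We keep the drift, which is set to zero in the proofs of \cite{HN}, and we only need $2\alpha+\beta>1$. For Brownian noise this admits every $\beta>0$ instead of $\beta>1/4$.

\medskip
Pathwise solutions matter for dynamics because the cocycle property \cite{Arnold} does not tolerate exceptional sets that depend on $\xi$. Constructions of \eqref{integral} go back to \cite{GT}, by rough paths, and to \cite{GLS}, by fractional calculus. The proof in \cite{HN} starts from the local theory of \cite{HNloc}. There the unknown consists of $y$ and an operator-valued area $z$, and one needs four supporting processes and a weighted Sewing Lemma adapted to the semigroup. The local estimates are quadratic in the unknown. In order to continue the solution, \cite{HN} raises its regularity from $W$ to $D_\beta$ and then to $D_{2\beta}$, derives a linear a-priori bound in a second norm, and concatenates local solutions.

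The area $z$ is avoided in the controlled path theories of \cite{GH,GHN}. On the basis of \cite{GHN}, Hesse and Neam\c tu \cite{HN22} gave a shorter global existence proof for finite-dimensional noise. It again consists of a semigroup Sewing Lemma, a local theorem, a linear a-priori bound and a concatenation. Its hypotheses are not comparable with those of \cite{HN}: $G$ may lose spatial regularity, but has to be smooth on three levels of a scale of spaces, two of them larger than the space of initial conditions. Tappe \cite{Tappe} defines \eqref{integral} by the ordinary rough integral. This works for all $C_0$-semigroups, provided that the integrand takes values in $\aL(V,D(A^2))$.

\medskip
Our proof needs no semigroup Sewing Lemma, no local solution, no bootstrap of regularity and no concatenation, and the quadratic terms can stay. It rests on two observations. First, \eqref{integral} can be computed from the ordinary rough integral $x=\int G(y)\,d\omega$ by an integration by parts, and it differs from $x$ by a $\gamma$-H\"older path with $\alpha+\gamma>1$. Second, suppose that we measure only increments of length at most $\eps$, with $\eps$ as the unit of time. Recovering the $\alpha$-H\"older seminorm of $x$ on $[0,T]$ then costs a factor $\eps^{\alpha-1}$, whereas a $\gamma$-H\"older path gains a factor $\eps^\gamma$. Hence the increments of \eqref{integral} are of order $\eps^{\alpha+\gamma-1}$ on all of $[0,T]$. Since $\eps$ is a parameter of the norm and not the length of the time interval, we are free to choose it so small that it absorbs any nonlinear bound.

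Several devices are borrowed. The integration by parts formula is used in \cite{HNloc,HN} for constant integrands and in \cite{PV} for It\^o integrals. Exponentially weighted norms on short increments were employed for linear rough equations by Bailleul and Gubinelli \cite{BG}. Weights at $t=0$ appear in \cite{GLS,HNloc}, and improper rough integrals of singular controlled paths are obtained by dyadic summation in \cite{BFG}. Controlled paths are due to Gubinelli \cite{Gubinelli}, and our composition estimate follows \cite[Chapter~7]{FH}. The contribution of this paper is to combine these devices into a single contraction for \eqref{eq1}.

\medskip
The paper is organized in the following way. Section~\ref{sect:prelim} states the assumptions and introduces the norms. Section~\ref{sect:conv} treats the integral \eqref{integral}, and Section~\ref{sect:concept} the nonlinearity and the notion of solution. The global solution is constructed in Section~\ref{sect:global} and the random dynamical system in Section~\ref{sect:rds}. Appendix~\ref{app}, which is not used in these proofs, verifies that our solutions are exactly those of \cite{HN}.

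\section{Preliminaries}\label{sect:prelim}
Fix $T>0$ and $\alpha\in(\frac13,\frac12]$. We write $(\delta y)_{ts}=y_t-y_s$ and denote by $\hol{x}_{\alpha,U}$ the $\alpha$-H\"older seminorm of a path $x$ in a Banach space $U$. The space $V\otimes V$ is the Hilbert or the projective tensor product.

\begin{definition}
An $\alpha$-H\"older rough path on a compact interval $J$ is a pair $\bm\omega=(\omega,\omegaa)$ with values in $V$ and $V\otimes V$ such that, for $s\le u\le t$ in $J$, we have $|(\delta\omega)_{ts}|\le C(t-s)^\alpha$, $|\omegaa_{ts}|\le C(t-s)^{2\alpha}$ and
\begin{align}\label{chen}
\omegaa_{ts}-\omegaa_{us}-\omegaa_{tu}=(\delta\omega)_{us}\otimes(\delta\omega)_{tu}.
\end{align}
The distance $d_{\alpha,J}$ of two rough paths is the sum of the $\alpha$- and $2\alpha$-H\"older seminorms of the differences of their components.
\end{definition}

The only result on rough paths that enters the construction of the solution is the following.

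\begin{lemma}[Sewing Lemma, {\cite[Lemma~4.2]{FH}}]\label{lem:sewing}
Let $\mu>1$ and let $\Xi_{vu}\in U$ satisfy $|\Xi_{vu}|\le c_1(v-u)^\alpha$ and $|\Xi_{vu}-\Xi_{vm}-\Xi_{mu}|\le c_2(v-u)^\mu$ for $s\le u\le m\le v\le t$. Then the sums $\sum_{[u,v]\in\aP}\Xi_{vu}$ over partitions $\aP$ of $[s,t]$ converge as $|\aP|\to0$. The limit differs from $\Xi_{ts}$ by at most $C_\mu c_2(t-s)^\mu$.
\end{lemma}

Let $D_\kappa=D((-A)^\kappa)$, where $A$ is shifted by a multiple of the identity if necessary. By \cite[Section~2.6]{Pazy} we have for $0<t\le T$
\begin{align}\label{hg}
|S(t)|_{\aL(D_\kappa,D_\mu)}\le Ct^{\kappa-\mu}\quad(0\le\kappa\le\mu),\qquad
|S(t)-\Id|_{\aL(D_\kappa,W)}\le Ct^\kappa\quad(0\le\kappa\le1).
\end{align}
We put $M=\sup_{t\le T}|S(t)|_{\aL(W)}$. The hypotheses on the coefficients are:
\begin{description}
\item[(F)] $F\colon W\to W$ is Lipschitz continuous, with a constant $L>0$.
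\item[(G)] $G\colon W\to\aL(V,D_\beta)$ is bounded and has three bounded Fr\'echet derivatives, and $2\alpha+\beta>1$.
\end{description}
The condition $\alpha+2\beta>1$ of \cite{HN} implies ours, because $(1-\alpha)/2>1-2\alpha$. Decreasing $\beta$ if necessary, we assume $\beta\le\alpha$. We fix
\begin{align*}
\gamma\in(1-\alpha,\alpha+\beta),\qquad \eta:=\alpha+\gamma-1,\qquad\text{so that}\quad 0<\eta<\alpha<\gamma<2\alpha\le1 .
\end{align*}

\begin{remark}\label{rem:tensor}
As in \cite[Section~4]{HN}, we regard $DG(y)$ as an operator on $W\otimes V$. The precise meaning is this. We view $\aL(V\otimes V,U)$ as a subspace of $\aL(V,\aL(V,U))$ through $(Bv)w=B(v\otimes w)$. We write $\aL(W\otimes V,U)$ for the space of those $E\in\aL(W,\aL(V,U))$ for which
\[
|E|:=\sup\{|EK|_{\aL(V\otimes V,U)}: |K|_{\aL(V,W)}\le1\}<\infty ,
\]
and this norm is used for the values of $DG$ in (G). Under the embedding $\aL(V,\aL(V,W))\hookrightarrow\aL(V\otimes V,W)$ required in \cite[Remark~4.1]{HN}, it is equivalent to the usual operator norm. That embedding holds if $\dim V<\infty$ and for the projective product. For the Hilbert product in infinite dimensions it fails, and then the convention is what gives a meaning to $DG(y)G(y)\omegaa$, here as well as in \cite{HN}.
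\end{remark}

We now introduce the norms. They depend on a parameter $\eps\in(0,T]$. A pair $(t,s)$ with $0\le s<t\le T$ is called \emph{short} if $t-s\le\eps$, and we set
\begin{align*}
\rho_{ts}:=\frac{t-s}{\min\{t,\eps\}}=\max\Big\{1-\frac st,\frac{t-s}{\eps}\Big\}.
\end{align*}
This quantity increases with the interval $[s,t]$ and satisfies $t-s\le\eps\rho_{ts}$. For short pairs, $\rho_{ts}\le1$. Constants $C$ may depend on $T$, $A$, $F$, $G$, $\bm\omega$ and the exponents, but \emph{never on $\eps$ or $\xi$}.

\begin{definition}
For continuous paths $y\colon[0,T]\to U$ and $y'\colon[0,T]\to\aL(V,U)$ let $R^y_{ts}:=(\delta y)_{ts}-y'_s(\delta\omega)_{ts}$ and, for $\tau\in[0,T]$,
\begin{align*}
[y]_\tau:=\eps^\alpha\sup_{t\le\tau}|y'_t|+\sup_{\substack{(t,s)\text{ short}\\ t\le\tau}}\Big(\eps^\alpha\frac{|(\delta y')_{ts}|}{\rho_{ts}^\alpha}+\frac{|R^y_{ts}|}{\rho_{ts}^\gamma}\Big),
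\qquad \|y\|_\tau:=\sup_{t\le\tau}|y_t|+[y]_\tau .
\end{align*}
If $[y]_T<\infty$, we call $y=(y,y')$ a controlled path with derivative $y'$. The Banach space of $W$-valued controlled paths is denoted by $X$. An integrand is an $\aL(V,U)$-valued controlled path $g$ whose derivative takes values, and is measured, in $\aL(V\otimes V,U)$.
\end{definition}

The seminorm $[y]_T$ does not increase when $\eps$ decreases. Its finiteness does not depend on $\eps$. Indeed, $\rho_{ts}$ lies between $(t-s)/t$ and $(T/\eps)(t-s)/t$, and pairs that are not short satisfy $(t-s)/t\ge\eps/T$. From $(\delta y)_{ts}=y'_s(\delta\omega)_{ts}+R^y_{ts}$ we get
\begin{align}\label{incr}
|(\delta y)_{ts}|\le C[y]_t\,\rho_{ts}^\alpha\qquad\text{for short pairs.}
\end{align}
The minimum in the definition of $\rho$ accommodates all initial conditions in $W$.

\begin{lemma}\label{lem:initial}
The path $S(\cdot)\xi$ with derivative $0$ satisfies $\|S(\cdot)\xi\|_T\le c_0|\xi|$, where $c_0\geq1$ does not depend on $\eps$.
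\end{lemma}
\begin{proof}
By \eqref{hg}, $|S(t)\xi-S(s)\xi|\le C|\xi|\min\{1,(t-s)/s\}\le 2C|\xi|(t-s)/t$. For short pairs this is at most $2C|\xi|\rho_{ts}^\gamma$.
\end{proof}

\section{The rough convolution revisited}\label{sect:conv}
We first integrate without the semigroup.

\begin{lemma}\label{lem:integral}
For every integrand $g$ the limits
\begin{align}\label{sums}
\int_s^tg\,d\omega:=\lim_{|\aP|\to0}\sum_{[u,v]\in\aP}\big(g_u(\delta\omega)_{vu}+g'_u\omegaa_{vu}\big)\quad(s>0),\qquad x_t:=\lim_{s\downarrow0}\int_s^tg\,d\omega
\end{align}
exist in $U$. With $x_0=0$, we have for short pairs
\begin{align}\label{est:x}
|(\delta x)_{ts}-g_s(\delta\omega)_{ts}|\le C\|g\|_t(t-s)^\alpha\rho_{ts}^\alpha,\qquad |(\delta x)_{ts}|\le C\|g\|_t(t-s)^\alpha .
\end{align}
\end{lemma}
\begin{proof}
Let $\Xi_{vu}$ be the summand in \eqref{sums}. If $(v,u)$ is short and $u<m<v$, then \eqref{chen}, $v-u\le\eps\rho_{vu}$ and $\gamma<2\alpha$ give
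\[
|\Xi_{vu}-\Xi_{vm}-\Xi_{mu}|=|R^g_{mu}(\delta\omega)_{vm}+(\delta g')_{mu}\omegaa_{vm}|\le C\|g\|_v(v-u)^\alpha\rho_{vu}^\gamma .
\]
Taking $\eps=T$ for a moment, we see that Lemma~\ref{lem:sewing} applies with $\mu=\alpha+\gamma$ on every $[s,t]$ with $s>0$.

Now let $\eps$ be arbitrary and $(t,s)$ short. If $s\ge t/2$, then $\rho_{vu}\le2(v-u)/\min\{t,\eps\}$ on $[s,t]$, and Lemma~\ref{lem:sewing} yields $|\int_s^tg\,d\omega-\Xi_{ts}|\le C\|g\|_t(t-s)^\alpha\rho_{ts}^\gamma$. Together with $|g'_s\omegaa_{ts}|\le C\|g\|_t(t-s)^\alpha\rho_{ts}^\alpha$ this gives both bounds in \eqref{est:x}.

If $0<s<t/2$, we cut $[s,t]$ at the points $2^{-k}t$. The first case applies to each piece, so $|\int_s^tg\,d\omega|\le C\|g\|_t\sum_k(2^{-k}t)^\alpha\le C\|g\|_tt^\alpha$. By Cauchy's criterion the limit $s\downarrow0$ exists, and the bound extends to $s=0$. It implies \eqref{est:x}, because now $t\le2(t-s)$ and $\rho_{ts}\ge1/2$.
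\end{proof}

The semigroup enters through an integration by parts. For $x\in C^\alpha([s,t],W)$ we define
\begin{align}\label{ibp}
\int_s^tS(t-r)\,dx_r:=S(t-s)(\delta x)_{ts}-\int_s^tAS(t-r)(\delta x)_{tr}\,dr ,
\end{align}
which is the classical integral if $x$ is piecewise $C^1$. From $|AS(r)|\le C/r$ and $\int_s^mAS(t-r)\,dr=S(t-s)-S(t-m)$ we obtain, for $s<m<t$,
\begin{align}
\Big|\int_s^tS(t-r)\,dx_r\Big|&\le C\hol{x}_{\alpha,W}(t-s)^\alpha,\label{conv:bound}\\
\int_s^tS(t-r)\,dx_r&=S(t-m)\int_s^mS(m-r)\,dx_r+\int_m^tS(t-r)\,dx_r .\label{conv:add}
\end{align}
For an integrand $g$ we set $\int_s^tS(t-r)g_r\,d\omega_r:=\int_s^tS(t-r)\,dx_r$, with $x$ from Lemma~\ref{lem:integral}. The next statement is an estimate of the classical Schauder type.

\begin{lemma}\label{lem:schauder}
Let $\tau\le T$, $f\in C([0,\tau],W)$, $x\in C^\alpha([0,\tau],D_\beta)$ and $N=\sup|f|+\hol{x}_{\alpha,D_\beta}$. Then
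\begin{align}\label{w}
w_t:=\int_0^tS(t-r)f_r\,dr+\int_0^tS(t-r)\,dx_r
\end{align}
satisfies $|w_t|_{D_\gamma}\le CN$ and $|(\delta w)_{ts}-(\delta x)_{ts}|\le CN(t-s)^\gamma$ for $0\le s\le t\le\tau$.
\end{lemma}
\begin{proof}
Since $\beta<\gamma<\alpha+\beta\le 1$, \eqref{hg} and \eqref{ibp} give
\[
|w_t|_{D_\gamma}\le CN\Big(\int_0^t(t-r)^{-\gamma}dr+t^{\alpha+\beta-\gamma}+\int_0^t(t-r)^{\alpha+\beta-\gamma-1}dr\Big)\le CN .
\]
By \eqref{conv:add} and \eqref{ibp}, the difference $(\delta w)_{ts}-(\delta x)_{ts}$ equals
\[
(S(t-s)-\Id)w_s+\int_s^tS(t-r)f_r\,dr+(S(t-s)-\Id)(\delta x)_{ts}-\int_s^tAS(t-r)(\delta x)_{tr}\,dr .
\]
These four terms are bounded by $CN(t-s)^\kappa$ with $\kappa=\gamma$, $1$, $\alpha+\beta$ and $\alpha+\beta$, respectively.
\end{proof}

Combining the two lemmas, we obtain a small factor on the entire interval $[0,T]$.

\begin{corollary}\label{cor:key}
Let $f\in C([0,T],W)$, let $g$ be an $\aL(V,D_\beta)$-valued integrand, and define $x$ by \eqref{sums} and $w$ by \eqref{w}. Then $w$ with derivative $w'=g$ belongs to $X$, and for $t,\tau\in[0,T]$
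\begin{align}
[w]_\tau&\le C\eps^\gamma\sup_{r\le\tau}|f_r|+C\eps^\eta\|g\|_\tau,\label{key1}\\
|w_t|&\le M\int_0^t|f_r|\,dr+C\eps^\alpha\sum_{0\le k<t/\eps}\|g\|_{t-k\eps}.\label{key2}
\end{align}
\end{corollary}
\begin{proof}
An interval of length $h>\eps$ consists of at most $2h/\eps$ short ones. Hence \eqref{est:x} implies $\hol{x}_{\alpha,D_\beta}\le C\eps^{\alpha-1}\|g\|_\tau$ on $[0,\tau]$. For short pairs with $t\le\tau$, Lemma~\ref{lem:schauder} and \eqref{est:x} therefore give
\begin{align*}
|R^w_{ts}|&\le|(\delta w)_{ts}-(\delta x)_{ts}|+|(\delta x)_{ts}-g_s(\delta\omega)_{ts}|\\
&\le C\Big(\sup_{r\le\tau}|f_r|+\eps^{\alpha-1}\|g\|_\tau\Big)\eps^\gamma\rho_{ts}^\gamma+C\eps^\alpha\|g\|_\tau\rho_{ts}^{2\alpha}.
\end{align*}
The terms of $[w]_\tau$ that contain $w'=g$ are at most $C\eps^\alpha\|g\|_\tau$ by \eqref{incr}. This proves \eqref{key1}. For \eqref{key2}, cut $[0,t]$ at the points $t-k\eps$ and apply \eqref{conv:add}, \eqref{conv:bound} and \eqref{est:x}.
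\end{proof}

\section{Solution concept for rough SPDEs}\label{sect:concept}
We turn to the nonlinearity. From now on $C_\ell$ denotes a constant that may also depend on a number $\ell\geq1$. Its growth in $\ell$ plays no role.

\begin{lemma}\label{lem:comp}
For $y\in X$, the path $G(y)$ with derivative $DG(y)y'$ is an $\aL(V,D_\beta)$-valued integrand. If $[y]_T\le\ell$ and $[\yt]_T\le\ell$, then for all $\tau\le T$
\[
\|G(y)\|_\tau\le C_\ell,\qquad\|G(y)-G(\yt)\|_\tau\le C_\ell\|y-\yt\|_\tau .
\]
\end{lemma}
\begin{proof}
We work on $[0,\tau]$ and with short pairs. Say that a path $p$ has \emph{size} $N$ if $|p_t|\le N$ and $|(\delta p)_{ts}|\le N\rho_{ts}^\alpha$. A product of paths of sizes $N_1$ and $N_2$ has size $2N_1N_2$. By (G) and \eqref{incr}, the paths $G(y)$, $DG(y)$, $D^2G(y)$ and $\eps^\alpha y'$ have size $C_\ell$, and hence so does $\eps^\alpha DG(y)y'$. For $\Phi\in\{G,DG\}$ and $\Phi(y)'=D\Phi(y)y'$, Taylor's formula gives
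\begin{align}\label{taylor}
|R^{\Phi(y)}_{ts}|\le C\big(|R^y_{ts}|+|(\delta y)_{ts}|^2\big)\le C_\ell\,\rho_{ts}^\gamma .
\end{align}
The first bound follows.

For the second, let $d=y-\yt$ and $N=\|d\|_\tau$, so that $d$ and $\eps^\alpha d'$ have size $CN$. The paths $y^\sigma=\yt+\sigma d$, $\sigma\in[0,1]$, satisfy $[y^\sigma]_T\le\ell$. The difference $G(y)-G(\yt)$ and its derivative are the integrals over $\sigma$ of
\[
p=DG(y^\sigma)d,\qquad p'=\big(D^2G(y^\sigma)d\big)(y^\sigma)'+DG(y^\sigma)d' .
\]
Both $p$ and $\eps^\alpha p'$ have size $C_\ell N$. As $D^2G$ is symmetric,
\[
R^p_{ts}=R^{DG(y^\sigma)}_{ts}d_s+DG(y^\sigma_s)R^d_{ts}+(\delta DG(y^\sigma))_{ts}(\delta d)_{ts}.
\]
By \eqref{taylor} and $2\alpha>\gamma$ this is at most $C_\ell N\rho_{ts}^\gamma$. Thus $\|p\|_\tau\le C_\ell N$ for every $\sigma$.
\end{proof}

By Lemma~\ref{lem:initial}, Corollary~\ref{cor:key} and Lemma~\ref{lem:comp} we obtain a mapping $\aT_\xi\colon X\to X$,
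\begin{align*}
(\aT_\xi y)_t:=S(t)\xi+\int_0^tS(t-r)F(y_r)\,dr+\int_0^tS(t-r)G(y_r)\,d\omega_r,\qquad(\aT_\xi y)':=G(y).
\end{align*}
Neither $X$ nor $\aT_\xi$ depends on $\eps$.

\begin{definition}\label{def:solution}
A solution of \eqref{eq1} on $[0,T]$ is a fixed point of $\aT_\xi$.
\end{definition}

\begin{remark}
In \cite{HN} a solution is a fixed point $(y,z)$ of a mapping $\aM_{T,\omega,\xi}$. Lemma~\ref{lem:equiv} shows that these fixed points correspond one-to-one to ours. Thus Theorem~\ref{thm:global} also gives existence and uniqueness in the sense of \cite{HN}.
\end{remark}

\section{Construction of the global solution}\label{sect:global}
We equip $X$ with the equivalent norm
\[
\|y\|_*:=\sup_{\tau\le T}e^{-\tau/\eps}\|y\|_\tau .
\]

\begin{lemma}\label{lem:contraction}
If $[y]_T\le\ell$ and $[\yt]_T\le\ell$, then $\|\aT_\xi y-\aT_{\widetilde\xi}\,\yt\|_*\le c_0|\xi-\widetilde\xi|+C_\ell\,\eps^\eta\|y-\yt\|_*$.
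\end{lemma}
\begin{proof}
We apply Corollary~\ref{cor:key} to $f=F(y)-F(\yt)$ and $g=G(y)-G(\yt)$. With $N=\|y-\yt\|_*$, (F) and Lemma~\ref{lem:comp} give $|f_t|+\|g\|_t\le C_\ell Ne^{t/\eps}$. Consequently,
\[
[w]_t\le C_\ell(\eps^\gamma+\eps^\eta)Ne^{t/\eps},\qquad|w_t|\le C_\ell\Big(\eps+\eps^\alpha\sum_{k\ge0}e^{-k}\Big)Ne^{t/\eps}.
\]
The smallest exponent of $\eps$ is $\eta$. The term $S(\cdot)(\xi-\widetilde\xi)$ is covered by Lemma~\ref{lem:initial}.
\end{proof}

It remains to find an invariant set. The second condition below is needed only for the drift.

\begin{lemma}\label{lem:invariant}
Let $\ell\ge1$ and $\lambda=2ML$. There are $\Lambda,\eps_0>0$, depending on $\ell$, such that
\[
B:=\big\{y\in X:\ [y]_T\le\ell,\ \ |y_t|\le\Lambda\eps^{\alpha-1}e^{\lambda t}\text{ for all }t\le T\big\}
\]
satisfies $\aT_\xi B\subset B$ whenever $\eps\le\eps_0$ and $c_0|\xi|\le\ell-1$.
\end{lemma}
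\begin{proof}
Let $y\in B$. Then $\|G(y)\|_T\le C_\ell$ and $|F(y_t)|\le|F(0)|+L\Lambda\eps^{\alpha-1}e^{\lambda t}$. The sum in \eqref{key2} has at most $2T/\eps$ terms, so
\[
|(\aT_\xi y)_t|\le M|\xi|+MT|F(0)|+\tfrac12\Lambda\eps^{\alpha-1}e^{\lambda t}+C_\ell\,\eps^{\alpha-1}\le\big(C'_\ell+\tfrac12\Lambda\big)\eps^{\alpha-1}e^{\lambda t},
\]
where $C'_\ell$ does not depend on $\Lambda$. We take $\Lambda=2C'_\ell$. Now \eqref{key1} and Lemma~\ref{lem:initial} yield
\[
[\aT_\xi y]_T\le c_0|\xi|+C_\ell\,\eps^\gamma\eps^{\alpha-1}+C_\ell\,\eps^\eta\le\ell-1+2C_\ell\,\eps^\eta ,
\]
which is at most $\ell$ for small $\eps$.
\end{proof}

We arrive at the first main result.

\begin{theorem}\label{thm:global}
Assume {\rm(F)} and {\rm(G)}. For every $T>0$, every $\alpha$-H\"older rough path $\bm\omega$ on $[0,T]$ and every $\xi\in W$, equation \eqref{eq1} has a unique solution $y$ on $[0,T]$. It is the uniform limit of the iterates $\aT_\xi^n0$, the path $y-S(\cdot)\xi$ is bounded in $D_\gamma$, and $\xi\mapsto y\in C([0,T],W)$ is Lipschitz continuous on bounded sets.
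\end{theorem}
\begin{proof}
Take $\ell\ge c_0|\xi|+1$ and then $\eps\le\eps_0$ so small that $C_\ell\,\eps^\eta\le\frac12$ in Lemma~\ref{lem:contraction}. The set $B$ is closed and contains $0$, and $\aT_\xi$ is a contraction of $B$. Hence $\aT^n_\xi0$ converges to a solution.

Let $y$ and $\yt$ be any solutions with initial conditions $\xi$ and $\widetilde\xi$. Their seminorms $[\,\cdot\,]_T$ are largest for $\eps=T$, so one number $\ell$ bounds them for all $\eps$. For small $\eps$, Lemma~\ref{lem:contraction} gives $\|y-\yt\|_*\le2c_0|\xi-\widetilde\xi|$. This proves uniqueness. For initial conditions in a bounded set, the first paragraph provides common values of $\ell$ and $\eps$, and the same inequality is the Lipschitz bound. The bound in $D_\gamma$ is contained in Lemma~\ref{lem:schauder}.
\end{proof}

\section{Random dynamical systems}\label{sect:rds}
We begin with the model of the noise, using the terminology of \cite{Arnold}.

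\begin{definition}
A metric dynamical system is a probability space $(\Omega,\mathcal F,\mathbb P)$ together with a jointly measurable family $(\theta_t)_{t\in\IR}$ of measure-preserving maps of $\Omega$ such that $\theta_0=\Id$ and $\theta_{t+s}=\theta_t\circ\theta_s$.
\end{definition}

Let $V$ be separable and $\frac13<\alpha<H\le\frac12$. Let $Q$ be a nonnegative symmetric trace-class operator on $V$, with eigenvalues $\lambda_j$ and orthonormal eigenbasis $(e_j)$. The $Q$-fractional Brownian motion is $\sum_j\sqrt{\lambda_j}\,b_je_j$, where the $b_j$ are independent two-sided standard fractional Brownian motions with Hurst index $H$. Let $\mathbb P$ be its law on the space $C_0(\IR,V)$ of continuous paths vanishing at $0$. Since the increments are stationary, the Wiener shift $\theta_\tau\omega=\omega_{\cdot+\tau}-\omega_\tau$ makes every invariant Borel set of full measure a metric dynamical system.

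The lift of this process is known, see \cite[Lemma~6.2]{HN}. For completeness we derive it from the following finite-dimensional fact \cite[Chapter~15]{FV}. For a two-dimensional standard fractional Brownian motion, the mollifications and the dyadic piecewise linear interpolations, equipped with their iterated integrals, converge to one and the same rough path, in $L^2$ with respect to every $d_{\alpha,J}$.

\begin{lemma}\label{lem:lift}
Let $V\otimes V$ be the Hilbert tensor product. There is a $\theta$-invariant Borel set $\Omega'\subset C_0(\IR,V)$ of full measure such that each $\omega\in\Omega'$ has a lift $(\omega,\omegaa)$ which is an $\alpha$-H\"older rough path on all compact intervals, and
\begin{align}\label{lift}
\omega\mapsto\omegaa_{ts}\ \text{ is measurable},\qquad(\theta_\tau\omega)^{(2)}_{ts}=\omegaa_{t+\tau,s+\tau}\qquad(s\le t,\ \tau\in\IR).
\end{align}
\end{lemma}
\begin{proof}
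Let $\bm\omega^n$ be the $C^1$ path $\omega^n_t=n\int_0^{1/n}(\omega_{t+r}-\omega_r)\,dr$ with its iterated integral. Let $\bm b^n$ be the same object for $(b_1,b_2)$. The coordinates of $\bm\omega^n$ in the bases $(e_j)$ and $(e_j\otimes e_k)$ are copies of coordinates of $\bm b^n$, multiplied by $\sqrt{\lambda_j}$ and $\sqrt{\lambda_j\lambda_k}$, respectively. Summing the squares of their H\"older seminorms, we find
\[
\mathbb E\,d_{\alpha,J}(\bm\omega^n,\bm\omega^m)^2\le C\big(\operatorname{tr}Q+(\operatorname{tr}Q)^2\big)\,\mathbb E\,d_{\alpha,J}(\bm b^n,\bm b^m)^2\longrightarrow0\qquad(n,m\to\infty).
\]
Hence some deterministic subsequence is almost surely a Cauchy sequence on every compact interval. Let $\Omega'$ be the set on which this happens, and let $(\omega,\omegaa)$ be the limit. The mapping $\omega\mapsto\bm\omega^n$ is continuous and $(\theta_\tau\omega)^n=\theta_\tau(\omega^n)$. Therefore $\Omega'$ is an invariant Borel set and \eqref{lift} holds.
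\end{proof}

The same summation shows that the dyadic interpolations converge in $L^2$ to this lift, so it agrees almost surely with the one in \cite{HN}. If $\sum_j\sqrt{\lambda_j}<\infty$, summing seminorms instead of their squares gives the lemma for the projective product as well.

\begin{definition}
A continuous random dynamical system on $W$ over a metric dynamical system is a jointly measurable mapping $\varphi\colon\IR_+\times\Omega\times W\to W$ which is continuous in the last variable and satisfies, for all $t,\tau\ge0$, $\omega\in\Omega$ and $\xi\in W$,
\[
\varphi(0,\omega,\xi)=\xi,\qquad\varphi(t+\tau,\omega,\xi)=\varphi(t,\theta_\tau\omega,\varphi(\tau,\omega,\xi)).
\]
\end{definition}

The second main result now follows from uniqueness and from the convergence of the iterates.

\begin{theorem}\label{thm:rds}
Assume {\rm(F)} and {\rm(G)}. Let $\Omega'$ be any invariant Borel set of full measure with an $\alpha$-H\"older lift satisfying \eqref{lift}, for instance that of Lemma~\ref{lem:lift}. Then $\varphi(t,\omega,\xi):=y_t$, where $y$ solves \eqref{eq1}, is a continuous random dynamical system on $W$ over $\Omega'$.
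\end{theorem}
\begin{proof}
Restrictions of solutions are solutions. By Theorem~\ref{thm:global}, $\varphi$ is therefore well defined for all $t\geq0$, and it is continuous in $t$ and in $\xi$.

Let $y$ be the solution on $[0,T]$ and $\tau<T$. Since $\rho_{t+\tau,s+\tau}\le\rho_{ts}$, the shifted path $y_{\cdot+\tau}$ is controlled by $\theta_\tau\omega$ on $[0,T-\tau]$. By \eqref{lift} and \eqref{sums}, the integral of $G(y_{\cdot+\tau})$ against $\theta_\tau\omega$ is $x_{\cdot+\tau}-x_\tau$, where $x=\int G(y)\,d\omega$. Thus \eqref{conv:add} shows that $y_{\cdot+\tau}$ solves \eqref{eq1} with noise $\theta_\tau\omega$ and initial condition $y_\tau$. Uniqueness gives the cocycle property.

For measurability consider $y^n=\aT^n_\xi0$. We claim that $(\omega,\xi)\mapsto y^n_t$ is measurable for each $t$. The derivative of $y^n$ is $G(y^{n-1})$, or $0$ if $n=0$. So the sums \eqref{sums} for $g=G(y^n)$ are continuous functions of finitely many values of $y^n$, $y^{n-1}$, $\omega$ and $\omegaa$, all of which lie in separable spaces. The drift integral and the integral in \eqref{ibp} are pointwise limits of Riemann sums as well. The claim follows by induction. Hence $y_t=\lim_ny^n_t$ is measurable in $(\omega,\xi)$. By continuity in time, $\varphi(t,\omega,\xi)=\lim_k\varphi(\lfloor kt\rfloor/k,\omega,\xi)$ is jointly measurable.
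\end{proof}

\appendix
\section{Comparison of the solution concepts}\label{app}
We adopt the setting in which $\aM_{T,\omega,\xi}$ is defined in \cite[Section~4]{HN}. Thus $F\equiv0$, $\beta<\alpha$, $\alpha+2\beta>1$, and $\bm\omega$ is a limit of piecewise smooth paths with their iterated integrals. We take $\gamma=2\beta$ and $\eps=T$, so that all pairs are short and $\rho_{ts}=(t-s)/t$. Constants may now depend on the paths under consideration. We abbreviate
\begin{gather*}
I_{ts}(g)=\int_s^tS(t-r)g_r\,d\omega_r,\\
(\hat\delta y)_{ts}=y_t-S(t-s)y_s,\qquad(\hat\delta_2z)_{tms}=z_{ts}-z_{tm}-S(t-m)z_{ms}.
\end{gather*}

For $K\in\aL(V,W)$, $E\in\aL(W\otimes V,W)$ and $p\in W$, the supporting processes of \cite{HN} are given for smooth noise by
\begin{align}\label{support}
\omega^S_{ts}(K)=I_{ts}(K),\qquad a_{ts}(E,p)=I_{ts}\big(ES(\cdot-s)p\big),\qquad b_{ts}(E,K)=I_{ts}\big(E\omega^S_{\cdot s}(K)\big),
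\end{align}
and for rough noise by passing to the limit. We need $a$ only for $p\in D_\gamma$ and $b$ only for $K\in\aL(V,D_\beta)$. Then \eqref{support} remains true for rough noise, the integrands having derivatives $0$, $0$ and $EK$. Indeed, $S(\cdot-s)p$ and $\omega^S_{\cdot s}(K)-K(\delta\omega)_{\cdot s}$ are $\gamma$-H\"older paths, and the latter depends linearly and boundedly on $\omega$ by Lemma~\ref{lem:schauder}. So the ordinary rough integrals behind \eqref{support} are Young integrals, plus $EK\omegaa_{\cdot s}$ in the case of $b$. They depend continuously on $\bm\omega$ in $C^\alpha$, and \eqref{conv:bound} applies.

The space $X_{\omega,T}$ of \cite{HN} consists of the pairs $(y,z)$, with $y$ continuous and $z_{ts}$ a linear map $\aL(W\otimes V,W)\to W$, such that
\begin{align}\label{space}
|(\delta y)_{ts}|\le C\rho_{ts}^\beta,\qquad|z_{ts}|\le C(t-s)^\alpha\rho_{ts}^\beta,\qquad(\hat\delta_2z)_{tms}(E)=\omega^S_{tm}(E(\delta y)_{ms}).
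\end{align}
Such a pair is a fixed point of $\aM_{T,\omega,\xi}$ if and only if $y_0=\xi$ and, along partitions of $[s,t]$,
\begin{align}
(\hat\delta y)_{ts}&=\lim_{|\aP|\to0}\sum_{[u,v]\in\aP}S(t-v)\big[\omega^S_{vu}(G(y_u))+z_{vu}(DG(y_u))\big],\label{fp1}\\
z_{ts}(E)+\omega^S_{ts}(Ey_s)&=\lim_{|\aP|\to0}\sum_{[u,v]\in\aP}S(t-v)\big[b_{vu}(E,G(y_u))+a_{vu}(E,y_u)\big]\label{fp2}
\end{align}
for $0<s<t\le T$. The case $s=0$ may be omitted, because every pair in $X_{\omega,T}$ satisfies $y_s\to y_0$ and $z_{ts}\to z_{t0}$ as $s\downarrow0$, by \eqref{space}.

\begin{lemma}\label{lem:equiv}
A pair $(y,z)$ is a fixed point of $\aM_{T,\omega,\xi}$ in $X_{\omega,T}$ if and only if $(y,G(y))$ is a solution in the sense of Definition~\ref{def:solution} and $z_{ts}(E)=I_{ts}(E(y-y_s))$.
\end{lemma}
\begin{proof}
\emph{Step 1.} We show that either notion implies
\begin{align}\label{reg}
(y,G(y))\in X,\qquad|y_t|_{D_\gamma}\le Ct^{-\gamma}.
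\end{align}
For solutions this is part of Theorem~\ref{thm:global}. Let $(y,z)$ be a fixed point, let $\Xi_{vu}$ be the bracket in \eqref{fp1}, and let $t/2\le u<m<v\le t$. By \eqref{conv:add} and \eqref{space},
\[
(\hat\delta_2\Xi)_{vmu}=\omega^S_{vm}\big(G(y_u)-G(y_m)+DG(y_u)(\delta y)_{mu}\big)+z_{vm}\big(DG(y_u)-DG(y_m)\big),
\]
and this is bounded by $C(v-u)^{\alpha+2\beta}t^{-2\beta}$. Comparing successive dyadic partitions of $[u,v]$ in \eqref{fp1} gives the same bound for $(\hat\delta y)_{vu}-\Xi_{vu}$. Moreover, \eqref{ibp} and \eqref{hg} show that $\omega^S_{vu}(G(y_u))-G(y_u)(\delta\omega)_{vu}$ is of order $(v-u)^{\alpha+\beta}$. Together with the bound on $z$ we get
\begin{align}\label{expansion}
|(\hat\delta y)_{vu}-G(y_u)(\delta\omega)_{vu}|\le C(v-u)^{\alpha+\beta}t^{-\beta}.
\end{align}
With $t_k=t-2^{-k}t$ we have $y_t=S(t/2)y_{t/2}+\sum_{k\ge1}S(t-t_{k+1})(\hat\delta y)_{t_{k+1}t_k}$. By \eqref{expansion} and \eqref{hg}, the $k$-th term has $D_\gamma$-norm at most $C(2^{-k}t)^{\alpha+\beta-\gamma}t^{-\beta}$. Hence $|y_t|_{D_\gamma}\le Ct^{-\gamma}$. For $s\ge t/2$ it follows that
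\[
|R^y_{ts}|\le|(S(t-s)-\Id)y_s|+|(\hat\delta y)_{ts}-G(y_s)(\delta\omega)_{ts}|\le C\rho_{ts}^\gamma .
\]
For $s<t/2$ this holds because $R^y$ is bounded. The increments of $y$, and thus those of $G(y)$, are then of order $\rho_{ts}^\alpha$. This proves \eqref{reg}.

\emph{Step 2.} Assume \eqref{reg} and put $\bar z_{ts}(E)=I_{ts}(E(y-y_s))$. By \eqref{est:x} and \eqref{incr}, the path $\int E(y-y_s)\,d\omega$ has $\alpha$-H\"older seminorm at most $C|E|\rho_{ts}^\alpha$ on $[s,t]$. So \eqref{conv:bound} and \eqref{conv:add} show that $(y,\bar z)$ satisfies \eqref{space}.

\emph{Step 3.} Still assuming \eqref{reg}, fix $E$ and $s>0$. On $[u,v]\subset[s,T]$ consider the integrands
\[
g^1=E\big(y-S(\cdot-u)y_u-\omega^S_{\cdot u}(G(y_u))\big),\qquad g^2=G(y)-G(y_u)-DG(y_u)(y-y_u).
\]
Their derivatives are $E(G(y)-G(y_u))$ and $(DG(y)-DG(y_u))G(y)$. These derivatives are $\alpha$-H\"older and the remainders are $\gamma$-H\"older, uniformly in $u\geq s$. Both integrands vanish at $u$ together with their derivatives, so $|g^i|\le C(v-u)^\gamma$ and $|(g^i)'|\le C(v-u)^\alpha$ on $[u,v]$. By Lemma~\ref{lem:sewing}, $\int g^i\,d\omega$ has $\alpha$-H\"older seminorm at most $C(v-u)^\gamma$ there. Hence \eqref{conv:bound} gives $|I_{vu}(g^i)|\le C(v-u)^{\alpha+\gamma}$, where $\alpha+\gamma>1$.

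The bracket in \eqref{fp2} equals $I_{vu}(Ey)-I_{vu}(g^1)$, so by \eqref{conv:add} the limit is $I_{ts}(Ey)$. Thus \eqref{fp2} says precisely that $z=\bar z$. If $z=\bar z$, the bracket in \eqref{fp1} equals $I_{vu}(G(y))-I_{vu}(g^2)$, and \eqref{fp1} says that $(\hat\delta y)_{ts}=I_{ts}(G(y))$ for $s>0$. By \eqref{conv:add} and the limit $s\downarrow0$, this identity together with $y_0=\xi$ is equivalent to $y=\aT_\xi y$.
\end{proof}

\end{document}
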